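\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Br}{\mathrm{Br}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal genus and cup products]{Minimal genus for 4-manifolds with $b^+=1$ and non-trivial cup product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth closed 4-manifold with $b^+=1$ and non-trivial cup product on $H^1$ has the intersection lattice of a blown-up irrational ruled surface, and satisfies the adjunction inequality of that surface. This strengthens the cohomological genus bound of Dai, Ho and Li, and applies to classes of negative square as well. If the genus of the base exceeds the number of blow-ups, the new bound is optimal on all classes of non-negative square. For $b_2=2$ we find the optimal bound on every class.
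\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Throughout, $X$ is a smooth, closed, connected, oriented 4-manifold with $b^+=1$ and signature $\sigma$. We put $\Lambda=H^*(X;\Z)/\mathrm{Tor}$ and identify homology with cohomology by Poincar\'e duality. For $A\in\Lambda^2$, let $mg_X(A)$ be the least genus of a connected, smoothly embedded surface representing $A$. We ask how small $mg_X$ can be when only the algebra $\Lambda$ is given.

Let $T:\Lambda^1\times\Lambda^1\to\Lambda^2$ be the cup product, and let $2\gamma$ be its rank as a skew-symmetric form. Dai, Ho and Li \cite{DHL} call a characteristic class $c$ an \emph{adjunction class} if $c^2>\sigma$, or if $c^2\geq\sigma+8-8\gamma$ and $c$ pairs non-trivially with ${\rm Im}\,T$. Extending work of Strle \cite{S}, they prove that for $A\neq0$ with $A^2\geq 0$,
\begin{equation}\label{DHL}
mg_X(A)\geq h(A):=\max_c h_c(A),\qquad h_c(A)=1+\frac{A^2-|c\cdot A|}{2},
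\end{equation}
where $c$ runs over the adjunction classes. They also study the sharpness of \eqref{DHL} when $\sigma+8-8\gamma\geq0$. Outside this range Dai and Ho \cite{DH} obtained sharpness for a restricted set of classes; see the survey \cite{DL}.

Because of the absolute value, $h(A)$ never exceeds $1+A^2/2$. For instance, $b$ times the class of $\Sigma_\gamma$ in $\Sigma_\gamma\times S^2$ has minimal genus $b(\gamma-1)+1$, whereas $h=1$. We show that this loss can be avoided whenever $T\ne0$.

If $T\neq 0$, its image lies on the line spanned by a primitive class $F$ with $F^2=0$ \cite[\S2.1.1]{DHL}. The lattice $F^\perp/\Z F$ is unimodular and negative definite of rank $n=-\sigma$.

\begin{theorem}\label{diagonal}
If $b^+(X)=1$ and $T\neq0$, then $F^\perp/\Z F$ is diagonalizable over $\Z$.
\end{theorem}

Thus $(\Lambda^2,F)$ is the lattice of an $S^2$-bundle over $\Sigma_\gamma$ blown up $n$ times, together with its fibre class. Let $E_1,\dots,E_n\in F^\perp$ lift a diagonal basis.

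\begin{definition}\label{defeta}
For $A\in\Lambda^2$ with $b=|A\cdot F|>0$, let $m_i\in[0,b)$ be the residue of $A\cdot E_i$ modulo $b$, and set
$$\eta(A)=1+(\gamma-1)b+\frac{(b-1)A^2+\sum_{i=1}^n m_i(b-m_i)}{2b}.$$
\end{definition}

The $E_i$ are unique up to order, sign and multiples of $F$, so $\eta$ depends only on $\Lambda$. In a ruled surface, and for $A^2\geq0$, it is the symplectic genus of B.-H. Li and T.-J. Li \cite[Lemma 3.4]{LL2}. Our main result is the following.

\begin{theorem}\label{main}
If $b^+(X)=1$ and $T\neq0$, then every $A\in\Lambda^2$ with $A\cdot F\neq0$ satisfies
$$mg_X(A)\geq\eta(A).$$
\end{theorem}

No assumption is made on the sign of $A^2$. The only excluded classes of non-negative square are the multiples of $F$, which are represented by spheres in a ruled surface. For $A^2\geq 0$ we have $\eta(A)\geq h(A)$, with strict inequality exactly when $\eta(A)>1+A^2/2$ (Proposition \ref{compare}).

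The next theorem concerns sharpness. Cohomology algebras are understood as in \cite[\S2.1]{DHL}, that is, as graded commutative rings with integral Poincar\'e duality.

\begin{theorem}\label{optimal}
Let $\Lambda$ be a cohomology algebra with $b^+=1$, $T\neq0$ and $F^\perp/\Z F$ diagonalizable. Let $Y$ be the blown-up $S^2$-bundle over $\Sigma_\gamma$ with the same pair $(\Lambda^2,F)$. Then $\Lambda$ is the algebra of a smooth 4-manifold $X_\Lambda$ with $mg_{X_\Lambda}\leq mg_Y$. Moreover, let $A^2\geq0$ and $b=|A\cdot F|>0$.
\begin{itemize}
\item[(a)] If $\gamma>n$, then $mg_{X_\Lambda}(A)=mg_Y(A)=\eta(A)$.
\item[(b)] For all $\gamma$ and $n$, the same holds if $A^2\geq\max(1,\eta(A)-1)$. In particular it holds for all large multiples of a class of positive square.
\item[(c)] For all $\gamma$ and $n$, if $\pi:Y'\to Y$ is induced by a connected $b$-fold cover of $\Sigma_\gamma$, then
$$mg_{Y'}(\pi^*A)=\eta(\pi^*A)=1+b(\eta(A)-1).$$
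\end{itemize}
\end{theorem}

So for $\gamma>n$, the manifold $X_\Lambda$ has the smallest genus function on classes of non-negative square among all 4-manifolds with algebra $\Lambda$. If $\Lambda$ is the algebra of $Y$, then $Y$ itself has this property. When $b_2=2$ the answer is complete.

\begin{cor}\label{b2}
Suppose that $b^+=b^-=1$ and $T\neq0$. If $b=|A\cdot F|>0$, then
$$mg_X(A)\geq 1+(\gamma-1)b+\frac{(b-1)|A^2|}{2b}.$$
In $X_\Lambda$ equality holds for all such $A$, and all other classes are represented by spheres.
\end{cor}

Part (b) of Theorem \ref{optimal} follows at once from Theorem \ref{main} and \cite[Theorem B]{LL2}. The genus function of $Y$ for $n=0$ was found in \cite{LL1}. For $n>0$, the earlier results of Li--Li \cite{LL2,LL3} and Zhao--Gao, collected in \cite[\S3.2]{DL}, impose further inequalities on the class. As far as we know, (a) and (c) are therefore new even for ruled surfaces.

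We end the introduction with remarks on the method and on what is left open.

The wall crossing formula shows that one of two conjugate spin$^c$ structures has a non-zero Seiberg--Witten invariant, but it does not say which one. This is the source of the absolute value in \eqref{DHL}. We decide the question in cyclic covers of $X$ of large degree $N$. These covers still have $b^+=1$, and each contains a surface in the direction of $F$ whose genus does not depend on $N$. The higher type adjunction inequality of Ozsv\'ath and Szab\'o \cite{OS2}, applied to that surface, rules out one of the two candidates. The cost is an error which is bounded in $N$, and which disappears after division by $N$.

Finite covers were used for genus bounds in circle bundles by Friedl--Vidussi \cite{FV} and Nagel \cite{N}, and for constraints on intersection forms by Friedl--Hambleton--Melvin--Teichner \cite{FHMT}. The surfaces in Theorem \ref{optimal}(a) and (c) come from factorizations in the braid group. The first of these is a discrete form of the classical dissection of a square into a rectangle, in the spirit of the explicit symplectic fillings in \cite{LMS}.

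Two questions are not settled here. For $\gamma\leq n$, we do not know whether $mg_Y(A)=\eta(A)$ for every $A$ with $A^2\geq0$ and $A\cdot F\ne0$. For $T=0$ our covering argument does not apply, and we do not find the optimal bound when $\sigma<-8$. In that case Section \ref{trivial} records an improvement of \eqref{DHL} that follows directly from \cite{OS2}. There we also confirm the conjecture of \cite{DHL} on spheres of square zero.

\section{Cohomology algebras of ruled type and properties of $\eta$}\label{algebra}

In this section we assume that $T\neq0$ and that $F^\perp/\Z F$ is diagonalizable.

\subsection{Standard bases and reduced classes}
The orthogonal complement of $E_1,\dots,E_n$ is unimodular of rank two and contains $F$. It has a basis $F,B$ with $B\cdot F=1$ and $B^2=\epsilon\in\{0,1\}$. If $n\geq1$ and $\epsilon=1$, replacing $B,E_1$ by $B-E_1,F-E_1$ makes $\epsilon=0$. We call $B,F,E_1,\dots,E_n$ a \emph{standard basis}, and we put
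$$K=-2B+(2\gamma-2+\epsilon)F+\sum E_i.$$
This class is characteristic, $K\cdot F=-2$, and $K^2=\sigma+8-8\gamma$.

Call $A=bB+aF-\sum m_iE_i$ \emph{reduced} if $b>0$ and $0\leq m_i\leq b$ for all $i$. The reflections in $E_i$ and $F-E_i$ fix $F$. They send $m_i$ to $-m_i$ and $2b-m_i$ respectively, and leave the other $m_j$ unchanged. Hence every class with $A\cdot F>0$ is reduced in some standard basis.

Eliminating $a$ by means of $A^2=\epsilon b^2+2ab-\sum m_i^2$ gives
\begin{equation}\label{KA}
K\cdot A=(2\gamma-2)b-\frac{A^2}{b}+\sum\frac{m_i(b-m_i)}{b}.
\end{equation}
Consequently
\begin{equation}\label{etaK}
2\eta(A)-2=A^2+K\cdot A\qquad\text{for reduced }A.
\end{equation}

\subsection{Comparison with $h$}

\begin{prop}\label{compare}
Let $A$ be reduced with $A^2\geq0$. If $K\cdot A\leq0$, then $h(A)=\eta(A)$. Otherwise $\eta(A)-h(A)\geq K\cdot A/2>0$.
\end{prop}

\begin{proof}
The second statement follows from \eqref{etaK} and $h(A)\leq1+A^2/2$. For the first, note that $K$ is an adjunction class, and that every adjunction class $c$ has $c^2\geq K^2$. Also $c\cdot F\neq0$, since a characteristic class in $F^\perp$ has square at most $\sigma$. As $c\cdot F$ is even, we may assume that $c\cdot F\leq-2$. It suffices to show that $c\cdot A\leq K\cdot A$.

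The integral class $D=(K-c)/2$ satisfies
$$\beta:=D\cdot F\geq0,\qquad D^2-K\cdot D=(c^2-K^2)/4\geq0,$$
and we must show that $D\cdot A\geq0$.

Suppose that $D\cdot C=-t<0$, where $C$ is $E_i$ or $F-E_i$. We have $C^2=K\cdot C=-1$ and $C\cdot A\geq0$. Replacing $D$ by $D-tC$ preserves $\beta$, increases $D^2-K\cdot D$ by $t^2-t\geq 0$, and does not increase $D\cdot A$. So we may assume that $0\leq D\cdot E_i\leq\beta$ for all $i$.

If $\beta=0$, then $D=aF$ with $2a=D^2-K\cdot D\geq0$, and $D\cdot A\geq0$. If $\beta>0$, then \eqref{KA} gives $K\cdot D\geq-D^2/\beta$, and hence $D^2\geq0$. Now $D$ and $A$ both lie in the closed forward cone containing $F$, so $D\cdot A\geq0$.
\end{proof}

\section{Proofs of Theorems \ref{diagonal} and \ref{main}}

\subsection{Seiberg--Witten invariants}
We use the conventions of \cite{OS2}. Let $\mathcal C$ be a component of $\{\omega\in H^2(X;\R)\setminus0:\omega^2\geq0\}$, and let $\mathbb A(X)=\bigwedge^*H_1(X)\otimes\Z[U]$, where $\deg U=2$. For a spin$^c$ structure $\s$, the invariant in the chamber determined by $\mathcal C$ is a homomorphism
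$$SW_\s:\mathbb A(X)\to\Z,$$
supported in degree $(c_1(\s)^2-\sigma-8)/4+b_1$. We write $\bar\s$ for the conjugate structure. Every characteristic class in $\Lambda^2$ has the form $c_1(\s)$.

\begin{lemma}\label{wall}
Let $e\geq0$ be an integer and let $c=c_1(\s)$. Suppose that either
\begin{itemize}
\item[(i)] $c^2\geq\sigma+8+8e$, or
\item[(ii)] $T\neq0$, $c\cdot F\neq0$ and $c^2\geq\sigma+8-8\gamma+8e$.
\end{itemize}
Then $SW_\ft(\alpha U^e)\neq0$ for some $\ft\in\{\s,\bar\s\}$ and some $\alpha\in\mathbb A(X)$.
\end{lemma}

\begin{proof}
This is the form of wall crossing used in \cite[\S3.1.2]{DHL}. By \cite[Proposition 14 and Theorem 16]{OT}, which extend \cite{LLiu}, the invariants of $\s$ in the two chambers differ, on an element $\lambda U^j$ of the correct degree, by the top coefficient of $\pm\lambda\wedge\exp(-u_c)$. Here $u_c\in\bigwedge^2H_1(X)$ is the form $u_c(x,y)=\frac12\,c\cdot xy$.

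In case (i), let $\lambda$ be the product of a basis of $H_1(X)/\mathrm{Tor}$. Then $8j=c^2-\sigma-8$, and the difference is $\pm1$. In case (ii), extend a basis of $\ker T$ to a basis of $\Lambda^1$, and let $\lambda$ be the product of the $b_1-2\gamma$ vectors dual to the basis of $\ker T$. Then $8j=c^2-\sigma-8+8\gamma$, and the difference is a non-zero multiple of $(c\cdot F)^\gamma$.

In both cases $j\geq e$. Finally, conjugation identifies the value of the invariant of $\s$ on $\lambda U^j$ in the opposite chamber with $\pm SW_{\bar\s}(\lambda U^j)$.
\end{proof}

We need two results of Ozsv\'ath and Szab\'o. They are the cases $b=U^j$ of \cite[Theorem 1.3]{OS2}, and $\ell=0$, $b=1$ of \cite[Theorem 1.7]{OS2}. The second goes back to \cite[Theorem 1.3]{OS1}.

\begin{theorem}[Ozsv\'ath--Szab\'o]\label{OS}
Let $\Sigma\subset X$ be a connected embedded surface of genus $g>0$ and class $A$. Let $c=c_1(\s)$, and suppose that $A^2-c\cdot A\geq0$.
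\begin{enumerate}
\item Suppose that $A\in\mathcal C$, and that $H_1(\Sigma)$ has a symplectic basis $\{u_i,v_i\}$ in which $u_1,\dots,u_\ell$ vanish in $H_1(X;\R)$. If $SW_\s(\alpha U^j)\neq0$ with $2j\leq\ell$, then $A^2-c\cdot A+4j\leq2g-2$.
\item Let $A^2$ have any sign. If $A^2-c\cdot A>2g-2$, then there is $\xi\in\mathbb A(X)$ such that $SW_\s(\alpha)=SW_{\s-[\Sigma]}(\alpha\xi)$ for all $\alpha$. Here $c_1(\s-[\Sigma])=c-2A$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{dimension}
Let $\Sigma$ be a connected embedded surface of genus $g\geq0$ whose class $A\in\mathcal C$ is orthogonal to ${\rm Im}\,T$. If $c_1(\s)\cdot A\leq A^2$ and $SW_\s(\alpha U^j)\neq0$ with $j>0$, then
$$A^2-c_1(\s)\cdot A+4j\leq2g-2.$$
\end{lemma}

\begin{proof}
Add trivial handles to $\Sigma$ until its genus is $g'=\max(g,2j)$. The image of $H^1(X;\mathbb Q)$ in $H^1(\Sigma;\mathbb Q)$ is isotropic. Hence the kernel of $H_1(\Sigma;\mathbb Q)\to H_1(X;\mathbb Q)$ contains a Lagrangian subspace, and Theorem \ref{OS}(1) applies with $\ell=g'$. It gives
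$$4j\leq A^2-c_1(\s)\cdot A+4j\leq2g'-2.$$
Thus $g'>2j$, and so $g'=g$.
\end{proof}

\subsection{Cyclic covers}
For the rest of Section 3, assume that $T\neq0$. Choose $x,y\in H^1(X;\Z)$ with $x$ primitive and $xy=kF$ in $\Lambda^2$, where $k>0$. Let $\pi:X_N\to X$ be the connected $N$-fold cyclic cover defined by $x$ modulo $N$. Its signature is $N\sigma$. Write $2\gamma_N$ for the rank of its cup product on $H^1$.

\begin{prop}\label{covers}
For all sufficiently large primes $N$,
$$b^+(X_N)=1\qquad\text{and}\qquad\gamma_N-1\geq N(\gamma-1).$$
\end{prop}

\begin{proof}
The class $x$ defines a local system with fibre $R=\C[t^{\pm1}]$. Let $\C_z$ be its specialization at $t=z$, so that
$$H^1(X_N;\C)=\bigoplus_{\zeta^N=1}H^1(X;\C_\zeta).$$
Let $r$ be the rank of the $R$-module $M=H^1(X;R)$. For all but finitely many $z$ we have $\dim H^1(X;\C_z)=r$. Hence $b_1(X_N)=b_1+(N-1)r$ for large primes $N$, where $b_1=b_1(X)$.

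The number $1-b_1+b^+=(\chi+\sigma)/2$ is multiplicative under covers. Therefore
\begin{equation}\label{bplus}
b^+(X_N)=1+(N-1)(r+2-b_1).
\end{equation}
Since $b^+(X_N)\geq b^+(X)=1$, we get $r\geq b_1-2$.

The reverse inequality is the standard comparison of twisted cohomology with multiplication by $x$ (compare \cite{LY}). As $H^0(X;R)=0$, there is an exact sequence
$$0\to H^0(X;\C)\to M\xrightarrow{\,t-1\,}M\to H^1(X;\C).$$
So $M$ has non-zero $(t-1)$-torsion, and the image $V\cong M/(t-1)M$ of the last map has dimension at least $r+1$. Elements of $V$ lift to coefficients in $R/(t-1)^2$. The obstruction to such a lift is cup product with $\pm x$, so
$$V\subset\ker\big(x\cup\,\cdot\,:H^1(X;\C)\to H^2(X;\C)\big).$$
This kernel has dimension $b_1-1$, because ${\rm Im}\,T$ has rank one. Hence $r=b_1-2$ and $V$ equals the kernel. Now \eqref{bplus} gives $b^+(X_N)=1$.

Choose $B\in H^2(X;\Z)$ with $B\cdot F=1$. The form $(u,v)\mapsto\langle uvB,[X]\rangle$ has rank $2\gamma$, and $V$ is the orthogonal complement of $x$ for this form. So its restriction to $V$ has rank $2\gamma-2$. Choose $u_1,\dots,u_{2\gamma-2}\in M$ whose images span a non-degenerate subspace of $V$. Let $u_i(z)\in H^1(X;\C_z)$ be their specializations. Computing with cocycles shows that
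$$P(z)=\det\big(\langle u_i(z)\,u_j(z^{-1})\,B,[X]\rangle\big)$$
is a Laurent polynomial, and $P(1)\neq0$. For a large prime $N$, it does not vanish at any $N$-th root of unity.

The form $\langle uv\,\pi^*B,[X_N]\rangle$ on $H^1(X_N;\C)$ pairs the summand of $\zeta$ only with that of $\zeta^{-1}$. This block has rank $2\gamma$ for $\zeta=1$, and rank at least $2\gamma-2$ otherwise. Thus $2\gamma_N\geq2\gamma+(N-1)(2\gamma-2)$, as required.
\end{proof}

From now on $N$ is a prime for which Proposition \ref{covers} holds.

\begin{lemma}\label{vanishing}
There are an integer $e>0$, independent of $N$, and non-torsion classes $S_N\in H^2(X_N;\Z)$ with the following properties. The class $S_N$ is a product of two classes of degree one, and $\pi^*c\cdot S_N=k\,c\cdot F$ for all $c\in\Lambda^2$. In the chamber of the cone containing $S_N$,
$$SW_\ft(\alpha U^e)=0\quad\text{for all }\alpha\in\mathbb A(X_N),\quad\text{whenever }c_1(\ft)\cdot S_N\leq0.$$
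\end{lemma}

\begin{proof}
Represent $x$ and $y$ by smooth maps $f_x,f_y:X\to\R/\Z$. Let $S$ be a regular fibre of $(f_x,f_y)$, oriented so as to represent $xy$. Let $g_0$ be the sum of the genera of its components.

There is a map $\tilde f:X_N\to\R/\Z$ with $N\tilde f=f_x\circ\pi$. A suitable regular fibre of $(\tilde f,f_y\circ\pi)$ projects diffeomorphically onto $S$. Its class $S_N$ is a product of two classes of degree one, and $\pi_*S_N=kF$ modulo torsion. Tubing the components together represents $S_N$ by a connected surface of genus $g_0$.

Since $b^+(X_N)=1$, the isotropic class $S_N$ rationally spans the image of the cup product on $H^1(X_N)$. It is therefore orthogonal to that image. Apply Lemma \ref{dimension} with $j=e=g_0+1$.
\end{proof}

All invariants of $X_N$ below are taken in this chamber.

\subsection{Proof of Theorem \ref{diagonal}}
Choose $B\in\Lambda^2$ with $B\cdot F=1$. Then $\Lambda^2$ is the orthogonal sum of $\langle F,B\rangle$ and a lattice $L\cong F^\perp/\Z F$.

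Suppose that $L$ is not diagonalizable. By Elkies' theorem \cite{E}, it has a characteristic vector $w$ with $w^2>-\mathrm{rank}\,L=\sigma$. The class $c=(B^2)F+w$ is characteristic in $\Lambda^2$, with $c\cdot F=0$ and $c^2\geq\sigma+8$. Choose $\s$ with $c_1(\s)=c$. For $N>e$,
$$(\pi^*c)^2\geq N\sigma+8N\geq\sigma(X_N)+8+8e.$$
By Lemma \ref{wall}(i), either $\pi^*\s$ or its conjugate has a non-zero invariant on a multiple of $U^e$. Since $\pi^*c\cdot S_N=0$, this contradicts Lemma \ref{vanishing}. \qed

\subsection{Proof of Theorem \ref{main}}
Let $\Sigma$ be a connected surface of genus $g$ representing $A$, oriented so that $b=A\cdot F>0$. By Theorem \ref{diagonal} and Section \ref{algebra}, there is a standard basis in which $A$ is reduced. By \eqref{etaK}, we must show that $2g-2\geq A^2+K\cdot A$.

\medskip
\emph{Step 1: a non-zero invariant of $X_N$.} Choose $\s$ with $c_1(\s)=-K$, and put $\ft=\pi^*\s+eS_N$. Its first Chern class $c_N=-\pi^*K+2eS_N$ satisfies $c_N\cdot S_N=2k$. By Proposition \ref{covers},
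$$c_N^2=NK^2+8ek=N\sigma+8N(1-\gamma)+8ek\geq\sigma(X_N)+8-8\gamma_N+8e.$$
By Lemma \ref{wall}(ii), either $\ft$ or $\bar\ft$ has a non-zero invariant on a multiple of $U^e$. Lemma \ref{vanishing} excludes $\bar\ft$, because $c_1(\bar\ft)\cdot S_N<0$. Hence
\begin{equation}\label{nonzero}
SW_\ft(\alpha U^e)\neq0\quad\text{for some }\alpha\in\mathbb A(X_N).
\end{equation}

\emph{Step 2: the lifted surface.} We have $\langle xy,[\Sigma]\rangle=kb\ne0$. So $g\geq1$, and for $N>kb$ the restriction of $x$ to $\Sigma$ is non-zero modulo $N$. The surface $\Sigma'=\pi^{-1}(\Sigma)$ is therefore connected. It has class $A'=\pi^*A$ and genus $g'\geq1$, where $2g'-2=N(2g-2)$.

We claim that
\begin{equation}\label{upstairs}
A'^2-c_N\cdot A'\leq2g'-2.
\end{equation}
If not, Theorem \ref{OS}(2) and \eqref{nonzero} give $SW_{\ft-[\Sigma']}(\alpha\xi U^e)\neq0$ for some $\xi$. But
$$c_1(\ft-[\Sigma'])\cdot S_N=2k-2kb\leq0,$$
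which contradicts Lemma \ref{vanishing}. This proves the claim.

\medskip
\emph{Step 3: the limit.} Written out, \eqref{upstairs} says that
$$N(A^2+K\cdot A)-2ekb\leq N(2g-2).$$
The numbers $e$, $k$ and $b$ do not depend on $N$. Divide by $N$ and let $N$ tend to infinity. \qed

\section{Applications}

\subsection{Proof of Theorem \ref{optimal}}
We begin with $X_\Lambda$. Surgeries are needed because the products of classes in $\Lambda^1$ may be non-primitive multiples of $F$.

\begin{lemma}\label{model}
There is a smooth 4-manifold $X_\Lambda$ with cohomology algebra $\Lambda$ and $mg_{X_\Lambda}\leq mg_Y$.
\end{lemma}

\begin{proof}
Choose a basis $x_1,y_1,\dots,x_\gamma,y_\gamma,z_1,\dots,z_l$ of $\Lambda^1$ in which, up to order, the only non-zero products are $x_iy_i=d_iF$. By duality, $\Lambda$ is determined by $(\Lambda^2,F)$, the $d_i$ and $l$.

Let $u_i,v_i$ be a symplectic basis of $H_1(\Sigma_\gamma)=H_1(Y)$. Let $W=Y\#(\gamma+l)(S^1\times S^3)$, with new generators $t_1,\dots,t_{\gamma+l}$ of $H_1$. Define $X_\Lambda$ by surgery on $\gamma$ disjoint loops in the classes $u_i-d_it_i$. Let $W_0\subset W$ be the complement of tubular neighbourhoods of these loops.

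The classes $u_i-d_it_i$ form part of a basis of $H_1(W)$. So the exact sequences of the pairs $(W,W_0)$ and $(X_\Lambda,W_0)$ give $H_2(W)\cong H_2(W_0)\cong H_2(X_\Lambda)$. In terms of the dual basis, $H^1(X_\Lambda)$ has the basis $d_iu_i^*+t_i^*$, $v_i^*$, $t_{\gamma+j}^*$. Evaluating products on surfaces in $W_0$ shows that the algebra of $X_\Lambda$ is $\Lambda$. Finally, by general position every surface in $Y$ can be moved into $W_0$.
\end{proof}

By Theorem \ref{main} we now have $\eta(A)\leq mg_{X_\Lambda}(A)\leq mg_Y(A)$, and it remains to construct surfaces. Part (b) follows from \cite[Theorem B and Lemma 3.4]{LL2}, which provide a connected symplectic surface of genus $\eta(A)$ under the stated inequality.

For (a) and (c) we use the braid group $\Br_b$, where $b\geq2$, with generators $s_1,\dots,s_{b-1}$. Put
$$\tau=s_1\cdots s_{b-1},\qquad\Delta_m^2=(s_1\cdots s_{m-1})^m,$$
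so that $\Delta_m^2$ is the full twist on $m$ strands and $\Delta_0^2=\Delta_1^2=1$. Extend the generators to all indices in $\Z/b$ by the rule $s_{i+1}=\tau s_i\tau^{-1}$. Any $b-1$ cyclically consecutive generators then have product $\tau$. Hence $C(\ell):=s_1s_2\cdots s_\ell$ satisfies $C(j(b-1))=\tau^j$.

Write $u\leq w$ if $u^{-1}w$ is a product of conjugates of $s_1$. This relation is transitive and invariant under left and right multiplication. Deleting a letter from a positive word gives a smaller element. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{slide}
For $0\leq m\leq b$, there are an integer $0\leq\ell\leq m^2(b-1)/b$ and a commutator $w$ such that some conjugate of $\Delta_m^2$ is $\leq C(\ell)w$. For $m=b$ one can take $w=1$.
\end{lemma}

\begin{lemma}\label{helix}
For $0\leq m\leq b$, some product of $b$ conjugates of $\Delta_m^2$ is $\leq\tau^{m^2}$.
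\end{lemma}

Such inequalities produce surfaces in the following way.

\begin{lemma}\label{surface}
Let $A=bB+aF-\sum m_iE_i$ be a reduced class in $(\Sigma_\gamma\times S^2)\#n\CPb$, with $b\geq2$ and $a\geq0$. Suppose that $w\,D_1\cdots D_n\leq\tau^{2a}$, where $w$ is a product of $\gamma-1$ commutators and $D_i$ is conjugate to $\Delta_{m_i}^2$. Then $A$ is represented by a connected surface of genus $\eta(A)$. If $m_i=b$, the surface is disjoint from the proper transform of the fibre through the $i$-th point.
\end{lemma}

\begin{proof}
We have $\tau^{2a}=wD_1\cdots D_nq_1\cdots q_r$, with each $q_j$ conjugate to $s_1$. Comparing exponent sums gives
$$r=2a(b-1)-\sum m_i(m_i-1).$$

Pass to the braid group of the sphere, in which $s_{b-1}\cdots s_1=\tau^{-1}$. There the half twist $\Delta$ on all $b$ strands conjugates $\tau$ to $\tau^{-1}$. The orbits of $\tau^a$ on the strands are the residue classes modulo $d=\gcd(a,b)$, and $\Delta$ permutes these classes. For $1\leq i<d$, the product of the $s_j$ with $j\equiv i\pmod d$ commutes with $\tau^a$ and interchanges the classes of $i$ and $i+1$. Multiplying $\Delta$ by a suitable word in these products, we obtain an element $u$ that permutes the classes cyclically. Then $\tau^{2a}=\tau^au\tau^{-a}u^{-1}$, and $\langle\tau^a,u\rangle$ is transitive on the strands.

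Thus a product of $\gamma$ commutators, the $D_i$ and the $q_j$ is trivial in the spherical braid group. This relation defines a smooth map from $\Sigma_\gamma$ minus $n+r$ discs to the space of $b$ distinct unordered points of $S^2$, with these boundary monodromies. Extend it over the discs, with coordinate $t$, by the models $z^{m_i}=t^{m_i}$ and $z^2=t$, keeping the other points constant. We obtain a map
$$f:\Sigma_\gamma\to\mathrm{Sym}^b(S^2)=\mathbb{CP}^b.$$

The set $\{(p,z):z\in f(p)\}$ is a surface in $\Sigma_\gamma\times S^2$, smooth apart from ordinary $m_i$-fold points. Its class is $bB+a'F$, where $a'$ is the degree of $f$. The discriminant hypersurface in $\mathbb{CP}^b$ has degree $2b-2$, and counting its intersections with $f$ gives
$$(2b-2)a'=r+\sum m_i(m_i-1).$$
Hence $a'=a$.

Blow up the points $(t,z)=(0,0)$ of the first $n$ models. The proper transform represents $A$. It is a connected $b$-fold cover of $\Sigma_\gamma$ with $r$ simple branch points. Its genus $g$ therefore satisfies
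$$2g-2=b(2\gamma-2)+r=A^2+K\cdot A.$$
The last assertion of the lemma is clear from the local model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}(a)]
Suppose first that $Y=(\Sigma_\gamma\times S^2)\#n\CPb$. The classes $E_i$ and $F-E_i$ are represented by spheres of square $-1$, so their reflections are induced by diffeomorphisms. We may therefore assume that $A$ is reduced. The hypothesis $A^2\geq0$ then reads $\sum m_i^2\leq2ab$.

If $b=1$, use the proper transform of the graph of a map $\Sigma_\gamma\to S^2$ of degree $a$. If $b\geq2$, apply Lemma \ref{slide} to each $m_i$. The resulting lengths satisfy $\sum\ell_i\leq2a(b-1)$. After conjugation by powers of $\tau$, the words $C(\ell_i)$ become consecutive segments of $C(2a(b-1))=\tau^{2a}$. Multiply the $n$ inequalities, and move the commutators to the left by conjugating them. This gives $w\,D_1\cdots D_n\leq\tau^{2a}$, where $w$ is a product of $n\leq\gamma-1$ commutators. Now apply Lemma \ref{surface}.

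The only remaining case is the non-trivial bundle with $n=0$. It is obtained from $(\Sigma_\gamma\times S^2)\#\CPb$ by blowing down the sphere in the class $F-E_1$. Its homology consists of the classes with $m_1=b$. These need no commutator in Lemma \ref{slide}, and the surfaces just constructed miss that sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}(c)]
The formula for $\eta(\pi^*A)$ follows from Definition \ref{defeta}. If $n=0$, apply (a) to $Y'$. If $b=1$, use a graph as above.

Otherwise, reduce $\pi^*A$ in $Y'$. It becomes a class $bB+a'F-\sum_{i,j}m_iE_{ij}$ in which each multiplicity $m_i\in[0,b]$ occurs $b$ times. Its square is non-negative, so $\sum m_i^2\leq2a'$. Multiplying the inequalities of Lemma \ref{helix} for $m_1,\dots,m_n$ gives the hypothesis of Lemma \ref{surface} for $Y'$, with $w=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{b2}]
Reversing the orientation of $X$ preserves $b^+=1$, $\gamma$ and $|A\cdot F|$, and changes the sign of $A^2$. So the inequality is Theorem \ref{main} for one of the two orientations.

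Here $n=0$. Equality for $A^2\geq0$ is Theorem \ref{optimal}(a). The fibrewise antipodal map of $Y$ reverses orientation, and so gives equality for $A^2<0$. The classes with $A\cdot F=0$ are the multiples of $F$, and they are represented by tubing parallel fibres together.
\end{proof}

\subsection{Trivial cup product and sphere representability}\label{trivial}
When $T=0$, Lemmas \ref{wall} and \ref{dimension} already add a term to \eqref{DHL}. This is a direct combination of \cite{OS2} with wall crossing. Related bounds from Floer theory appear in \cite{Fr,BG}.

\begin{prop}\label{T0}
Suppose that $T=0$, $A\neq0$ and $A^2\geq0$. If $c$ is an adjunction class with $|c\cdot A|\leq A^2$, then
$$mg_X(A)\geq h_c(A)+\frac{c^2-\sigma-8}{4}.$$
\end{prop}

\begin{proof}
Write $c^2=\sigma+8+8j$. If $j=0$, this is \eqref{DHL}. If $j>0$, use the cone containing $A$. Lemma \ref{wall}(i) gives a spin$^c$ structure with $c_1=\pm c$ whose invariant is non-zero on a multiple of $U^j$. Apply Lemma \ref{dimension} to it.
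\end{proof}

For example, let $g$ be odd, and consider the class
$$A=(g+2)H-gE_1-E_2-\dots-E_{4g+5}$$
in $\mathbb{CP}^2\#(4g+5)\CPb$, where $H$ is the class of a line. It is characteristic of square zero, and $h(A)=1$. Taking $c=A$ gives $mg_X(A)\geq g$ for every $X$ with this algebra. A hyperelliptic curve attains this bound.

The following statement confirms \cite[Conjecture 4.7]{DHL}.

\begin{prop}\label{sphere}
Let $A\neq0$ have square zero and be represented by an embedded sphere. Then there is an isometry of $\Lambda^2$ with the lattice of a blown-up $S^2$-bundle over a surface which takes $A$ to a multiple of the fibre class. If $T\neq0$, then $A$ is a multiple of $F$.
\end{prop}

\begin{proof}
Write $A=aA_0$ with $A_0$ primitive. By the construction of standard bases, it suffices to show that $A_0^\perp/\Z A_0$ is diagonalizable.

If $T\neq0$, then $A\cdot F=0$, since products of classes of degree one vanish on a sphere. Thus $A_0=\pm F$, and Theorem \ref{diagonal} applies.

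If $T=0$ and the lattice were not diagonalizable, Elkies' theorem would give an adjunction class $c$ with $c\cdot A=0$, as in the proof of Theorem \ref{diagonal}. Then $h(A)\geq1$, which contradicts \eqref{DHL}.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{slide} and \ref{helix}}

Both lemmas are immediate for $m=0$ and, since $\Delta_b^2=\tau^b$, for $m=b$. We assume that $1\leq m\leq b-1$.

\begin{proof}[Proof of Lemma \ref{slide}]
For $S\subset\{0,\dots,b-1\}$ and $0\leq p<q\leq b$, define
$$L_S[p,q)=\prod_\mu(s_{p+1}\cdots s_\mu),\qquad R_S[p,q)=\prod_\mu(s_{\mu+1}\cdots s_{q-1}).$$
Both products run over $\mu\in S\cap[p,q)$ in decreasing order. The factor of $R_S$ belonging to $\mu$ commutes with the factors of $L_S$ belonging to smaller elements. Hence
\begin{equation}\label{LR}
L_S[p,q)\,R_S[p,q)=(s_{p+1}\cdots s_{q-1})^{|S\cap[p,q)|}.
\end{equation}

\emph{Choice of $S$.} Identify $\{0,\dots,b-1\}$ with $\Z/b$. Let $d$ be the order of $m$ in $\Z/b$, and choose $1\leq t\leq d$ with $t\equiv m\pmod d$. Let $S$ be the union of $\{m-1,2m-1,\dots,tm-1\}$ and $(m-t)/d$ cosets of $\langle m\rangle$ that do not contain $-1$. Then $|S|=m$.

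Let $\lambda\in S$ be the residue of $tm-1$, and put $S^\circ=S\setminus\{\lambda\}$. The translate $S-m$ is the disjoint union of $S^\circ$ and $\{b-1\}$. Put $k=|S\cap[m,b)|$. Summing the elements of $S-m$ in two ways gives $b(m-k)=m^2+b-1-\lambda$. Therefore
\begin{equation}\label{kbound}
k\leq m-m^2/b.
\end{equation}

Set
$$Z=R_{S^\circ}[b-m,b)^{-1}\,L_{S^\circ}[0,b-m).$$
The element $b-1$ contributes only an empty factor, so $S^\circ$ may be replaced by $S-m$ in this formula. Conjugation by $\tau^m$ shifts indices by $m$, and so
\begin{equation}\label{shift}
\tau^mZ\tau^{-m}=R_S[0,m)^{-1}\,L_S[m,b).
\end{equation}
We now rewrite $L_S[0,b)$ in two ways.

\emph{First way.} For $i<\mu$ we have $(s_1\cdots s_\mu)s_i=s_{i+1}(s_1\cdots s_\mu)$. Use this to move the factor belonging to $\lambda$ to the left, past the $j$ factors belonging to larger elements of $S$. This is possible because the $i$-th smallest of these elements is at least $\lambda+i$. We get
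$$L_S[0,b)=s_{j+1}\cdots s_{j+\lambda}\,L_{S^\circ}[0,b).$$
As in \eqref{LR}, the factors of $L_{S^\circ}[0,b)$ with $\mu\geq b-m$ have product $\tau^vR_{S^\circ}[b-m,b)^{-1}$, where $v$ is the number of these factors. Thus $L_{S^\circ}[0,b)=\tau^vZ$, and
$$L_S[0,b)=s_{j+1}\cdots s_{j+\ell}\,Z,\qquad\ell=\lambda+v(b-1).$$

\emph{Second way.} Delete the letter $s_m$ from each of the $k$ factors of $L_S[0,b)$ with $\mu\geq m$. What remains is
$$(s_1\cdots s_{m-1})^k\,L_S[m,b)\,L_S[0,m).$$
The middle term commutes with $s_1,\dots,s_{m-1}$. By \eqref{LR} and \eqref{shift}, the whole product equals $\Delta_m^2\,\tau^mZ\tau^{-m}$.

Comparing the two expressions gives
$$\Delta_m^2\leq s_{j+1}\cdots s_{j+\ell}\cdot Z\tau^mZ^{-1}\tau^{-m}.$$
Exponent sums give $\ell=m(m-1)+k$, which is at most $m^2(b-1)/b$ by \eqref{kbound}. Conjugating by $\tau^{-j}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{helix}]
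Put $\delta=s_{m-1}\cdots s_1$, so that $\delta^m=\Delta_m^2$, and let $\rho=s_m\delta\tau$. The braid $\rho$ rotates the last $b-m$ strands by one step around the block formed by the first $m$ strands. It commutes with $s_1,\dots,s_{m-1}$, and it satisfies $\rho^{b-m}\Delta_m^2=\Delta_b^2=\tau^b$.

We have $\rho\geq\delta\tau$. By induction,
$$\rho^k\geq\rho^{k-1}\delta\tau=\delta\rho^{k-1}\tau\geq\delta^k\tau^k.$$
In particular $\rho^m\geq\Delta_m^2\tau^m$. It follows that
$$\tau^{bm}=(\Delta_m^2)^m(\rho^m)^{b-m}\geq(\Delta_m^2)^m(\Delta_m^2\tau^m)^{b-m}=P\,\tau^{m(b-m)},$$
where $P$ is a product of $b$ conjugates of $\Delta_m^2$. Hence $P\leq\tau^{m^2}$.
\end{proof}

\end{document}
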